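\documentclass{elsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\pp}{\noindent {\em Proof. }}
\newcommand{\rk}{\mathrm{rk}\,}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fg}{\mathfrak{g}}

\begin{document}
\begin{frontmatter}
\title{Locally closed subalgebras of the hyperfinite $\mathrm{II}_1$ factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that an ultraweakly dense $*$-subalgebra of the hyperfinite $\mathrm{II}_1$ factor is the whole factor if its maximal abelian $*$-subalgebras are ultraweakly closed. This answers a question of Thom. The same holds for every finite injective von Neumann algebra with separable predual.

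\medskip
\noindent{\sl Mathematics Subject Classification 2020:} 46L10, 46L36, 15A24, 16S30
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{s1}

The subject of this paper is whether the completeness of an operator algebra can be tested on its commutative subalgebras. Behncke and Cuntz \cite{BC} studied this problem for the norm topology, treating the algebra of compact operators and $AW^*$-algebras without a summand of type $\mathrm{II}_1$. In 2010 Thom \cite{Th} posed the von Neumann algebra version. If $B$ is an ultraweakly dense $*$-subalgebra of a von Neumann algebra $M$, and every maximal abelian $*$-subalgebra of $B$ is ultraweakly closed, must $B$ equal $M$? By a theorem of Pedersen \cite{Pe} the answer is yes when $B$ is also assumed to be norm closed. Thom observed that these results leave out type $\mathrm{II}_1$, and asked in particular about the hyperfinite $\mathrm{II}_1$ factor. We know of no earlier answer in that case, and we show that it is affirmative. The proof does not use the results of \cite{BC,Pe}.

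We first recall the structure of injective algebras of type $\mathrm{II}_1$. Then we construct pairs of matrices of arbitrarily small norm that absorb all pairs of a given order, up to similarity and an error of small rank (Theorem \ref{tabs}). Next we show that $B$ contains an ascending chain of matrix algebras which, together with the center, generates $M$ (Theorem \ref{tchain}). Absorbing pairs let us recover the sum of a rapidly convergent series in this chain from one spectral projection of an element of $B$, and a commutator identity then weakens the required rate of convergence (Theorem \ref{tseries}). The main result is Theorem \ref{tmain}. As a consequence, in any finite algebra with separable predual, a $*$-subalgebra whose maximal abelian $*$-subalgebras are closed has a closed intersection with every injective von Neumann subalgebra (Theorem \ref{tinter}).

\section{Notation and first properties}\label{s2}

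Throughout, $M$ is a finite von Neumann algebra with separable predual, $Z$ is its center, $\tau$ is a faithful normal tracial state, and $\|x\|_2=\tau(x^*x)^{1/2}$. The word \emph{dense}, used alone, means ultraweakly dense. A dense $*$-subalgebra is also dense for $\|\cdot\|_2$. We write $\NN=\{1,2,\ldots\}$ and $\MM_n$ for the algebra of complex $n\times n$ matrices. A \emph{matrix subalgebra} of $M$ is a $*$-subalgebra that contains $1$ and is isomorphic to some $\MM_n$.

Let $s_l(x)$ and $s_r(x)$ be the left and right support projections of $x\in M$. The \emph{rank} of $x$, in the sense of von Neumann, is
$$
\rk x=\tau(s_l(x))=\tau(s_r(x)).
$$
For $x\in\MM_n$ the same symbol denotes the usual rank divided by $n$. The rank does not increase under multiplication on either side, and
\begin{equation}\label{erank}
\rk\sum_n x_n\le\sum_n\rk x_n
\end{equation}
for every series converging in $\|\cdot\|_2$ to an element of $M$, since the right support of the sum lies under $\bigvee_n s_r(x_n)$. We write $x\approx_\rho y$ if $\rk(x-y)\le\rho$.

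\begin{definition}
A $*$-subalgebra $B\subset M$ is called locally closed if it contains the ultraweak closure of each of its commutative $*$-subalgebras.
\end{definition}

By Zorn's lemma, this says exactly that the maximal abelian $*$-subalgebras of $B$ are ultraweakly closed. The algebra $B$ itself is not assumed to be closed in any topology.

\begin{lemma}\label{lbasic}
Let $B$ be a dense locally closed $*$-subalgebra of $M$.
\begin{enumerate}
\item[(a)] $B$ contains $1$, all bounded Borel functions of its self-adjoint elements, the supports of its elements, and the joins and meets of countable families of its projections. If $x\in B$ is invertible in $M$, then $x^{-1}\in B$.
\item[(b)] $Z\subset B$.
\item[(c)] If $z_1,z_2,\ldots$ are central projections with sum $1$, and $x\in M$ satisfies $xz_i\in B$ for all $i$, then $x\in B$.
\item[(d)] If $M$ is of type $\mathrm{II}_1$, then $B$ contains a matrix subalgebra of order $2$.
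\item[(e)] Let $F\subset B$ be a matrix subalgebra and $M_1=F'\cap M$. Then $B_1=B\cap M_1$ is dense and locally closed in $M_1$.
\end{enumerate}
\end{lemma}

\pp (a) If $h=h^*\in B$, then $f(h)\in B$ for every bounded Borel function $f$ with $f(0)=0$. So $B$ contains supports, and with two projections $p,q$ it contains $p\vee q=s_r(p+q)$. The terms of an increasing sequence of projections commute, so $B$ contains countable joins. In particular $B$ has a projection $p$ of maximal trace, and $p$ dominates every projection of $B$. Then $xp=x$ for all $x\in B$, and density gives $p=1$. This yields meets and arbitrary bounded Borel functions. Finally, $x^{-1}=(x^*x)^{-1}x^*$.

(b) It suffices to consider a central projection $z$. If $h=h^*\in B$ and $p=1_{(1/2,\infty)}(h)$, then $|p-z|\le 2|h-z|$, because $h$ and $z$ commute. Hence there are projections $p_n\in B$ with
$$
\tau(z-p_nz)+\tau(p_n(1-z))=\|p_n-z\|_2^2\le 2^{-n}.
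$$
The projection $q_n=\bigvee_{m\ge n}p_m$ dominates $z$, and $\tau(q_n(1-z))\le 2^{1-n}$. Thus $z=\bigwedge_n q_n\in B$.

(c) The real parts of the elements $xz_i$ commute, and their sum converges ultraweakly to the real part of $x$. The same applies to the imaginary parts.

(d) Take a maximal family of nonzero partial isometries $v_i\in B$ such that all the projections $v_i^*v_i$ and $v_iv_i^*$ are pairwise orthogonal. The sums $\sum(v_i+v_i^*)$ and $\sum v_i^*v_i$ have commuting self-adjoint terms, so they lie in $B$, as does their product $v=\sum v_i$. Suppose that $q=1-v^*v-vv^*$ is nonzero. The algebra $qBq$ is dense in $qMq$, so it is not commutative. Its projections span a norm dense subspace of it, so one of them, say $f$, is not central in $qBq$. Choose $0\ne y\in(q-f)Bf$. The partial isometry in the polar decomposition of $y$ equals $\mathrm{sgn}(y+y^*)f$. It lies in $B$ and can be added to the family, which is a contradiction. Hence $q=0$, and $v$ generates the required subalgebra.

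(e) Let $E_{ij}$ be matrix units of $F$. The normal map $x\mapsto\sum_k E_{k1}xE_{1k}$ sends $M$ onto $M_1$ and $B$ into $B_1$, so $B_1$ is dense. It is clearly locally closed. \qed

\begin{lemma}\label{lrank}
Let $M$ be of type $\mathrm{II}_1$ and let $B\subset M$ be dense and locally closed. If $x\in M$, $x_n\in B$ and $\rk(x-x_n)\to0$, then $x\in B$.
\end{lemma}

\pp Let $E_{ij}\in B$, $1\le i,j\le2$, be matrix units given by Lemma \ref{lbasic}(d). It is enough to treat each element $E_{2i}xE_{j1}$, so we may assume that $x$ and all $x_n$ lie in $E_{22}ME_{11}$. After passing to a subsequence we have $\sum\rk(x-x_n)<\infty$. Then the projections
$$
f_n=E_{11}-\bigvee_{m\ge n}s_r(x_{m+1}-x_m)
$$
lie in $B$ and increase to $E_{11}$. For $m\ge n$ we have $(x-x_n)f_n=(x-x_m)f_n$. This element therefore has rank $0$, that is, $xf_n=x_nf_n\in B$. It follows that
$$
g=s_l(E_{11}+x)=\bigvee_n s_l\bigl((E_{11}+x)f_n\bigr)\in B.
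$$
Explicitly, $g=(E_{11}+x)(1+x^*x)^{-1}(E_{11}+x)^*$. Hence
$$
E_{11}gE_{11}+E_{22}=(1+x^*x)^{-1},\qquad E_{22}gE_{11}=x(1+x^*x)^{-1},
$$
and $x\in B$ by Lemma \ref{lbasic}(a). \qed

\begin{lemma}\label{lsplit}
Let $M$ and $B$ be as in Lemma \ref{lrank}. Let $C\subset B$ be a dense $*$-subalgebra that contains the spectral projections of its self-adjoint elements, and let $\overline C$ be its norm closure. Then $M=B+\overline C$. In particular, $B$ is norm dense in $M$.
\end{lemma}

\pp Write $x\in M$ as a $\|\cdot\|_2$-convergent series $\sum_{n\ge0}x_n$, where $x_n\in C$ and $\|x_n\|_2\le4^{-n}$ for $n\ge1$. For $n\ge 1$ put $q_n=1_{(4^{-n},\infty)}(x_n^*x_n)\in C$. Then $\tau(q_n)\le4^{-n}$ and $\|x_n(1-q_n)\|\le2^{-n}$. Thus $y=x_0+\sum_{n\ge1}x_n(1-q_n)$ lies in $\overline C$, while $x-y=\sum_{n\ge1}x_nq_n$ lies in $B$ by (\ref{erank}) and Lemma \ref{lrank}. For the last assertion take $C=B$. \qed

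\section{Reminder: Injective algebras of type $\mathrm{II}_1$}\label{s3}

The hyperfinite $\mathrm{II}_1$ factor $R$ is the von Neumann algebra generated by the infinite tensor product of copies of $\MM_2$ in the representation given by its trace. It is injective. Injectivity passes to corners and, for finite algebras, to von Neumann subalgebras. We need the following form of the theorem of Connes \cite{Co}; see \cite[Chapter XVI]{Ta}.

\begin{theorem}\label{tconnes}
An injective von Neumann algebra of type $\mathrm{II}_1$ with separable predual and center $Z$ is isomorphic to $R\,\overline{\ot}\,Z$.
\end{theorem}

Thus any finite subset of such an algebra can be approximated in $\|\cdot\|_2$ by elements of $GZ$, where $G$ is a matrix subalgebra of order $2^l$ for some $l\ge1$. Here and below, a product of commuting subalgebras means the linear span of the products of their elements.

\section{Pairs of matrices modulo small rank}\label{s4}

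This section concerns finite matrices only. We will twice use a solution of the Heisenberg relation modulo rank one, familiar from the theory of Calogero--Moser systems \cite{KKS}. Let $Q=\mathrm{diag}(1,\ldots,m)$, let $P\in\MM_m$ have zero diagonal and off-diagonal entries $P_{ij}=1/(i-j)$, and let $W\in\MM_m$ have all entries equal to $1$. Then
\begin{equation}\label{ecm}
[P,Q]=1-W,\qquad \rk W=1/m,\qquad \|P\|,\|Q\|,\|W\|\le m.
\end{equation}

\begin{definition}
A pair $(a,b)$ in $\MM_K$ is called $(N,\rho)$-absorbing if there is a continuous map $\Theta$ from $\MM_N\times\MM_N$ to the invertible elements of $\MM_N\ot\MM_K$ such that, for all $X,Y\in\MM_N$,
\begin{equation}\label{eabs}
\begin{array}{l}
(X\ot1+1\ot a)\,\Theta(X,Y)\approx_\rho\Theta(X,Y)\,(1\ot a),\\[2pt]
(Y\ot1+1\ot b)\,\Theta(X,Y)\approx_\rho\Theta(X,Y)\,(1\ot b).
\end{array}
\end{equation}
\end{definition}

If $(a,b)$ is $(N,\rho)$-absorbing, then the following statements hold.
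\begin{enumerate}
\item[(i)] For invertible $g$ the pair $(g^{-1}ag,g^{-1}bg)$ is $(N,\rho)$-absorbing. One conjugates $\Theta$ by $1\ot g$.
\item[(ii)] For any square matrix $c$ the pair $(a\ot1+1\ot c,\,b\ot1)$ is $(N,\rho)$-absorbing. One uses $\Theta\ot1$, which commutes with $1\ot1\ot c$.
\item[(iii)] If $a'\approx_\sigma a$, then $(a',b)$ is $(N,\rho+2\sigma)$-absorbing, with the same $\Theta$.
\end{enumerate}

The next proof combines the standard tensor identity for modules over an enveloping algebra with the subexponential growth noted by M.~K.~Smith \cite{Sm}. The truncation is a F\o lner argument of the kind used for amenable algebras in \cite{El}.

\begin{theorem}\label{tabs}
For every $N\in\NN$ and $0<\rho<1$ there exist a power $K$ of $2$ and an $(N,\rho)$-absorbing pair $(a,b)$ in $\MM_K$ such that $a=a^*$ and $\|a\|,\|b\|\le\rho$.
\end{theorem}

\pp We begin with a nilpotent pair. Let $\xi,\eta$ be generic $N\times N$ matrices, whose entries are $2N^2$ commuting indeterminates. Let $\fg=\bigoplus_{j\ge1}\fg_j$ be the complex Lie algebra they generate, graded by $\deg\xi=\deg\eta=1$. The entries of an element of $\fg_j$ are homogeneous polynomials of degree $j$, so $\dim\fg_j\le N^2(j+1)^{2N^2}$. The enveloping algebra $U=\bigoplus_{j\ge0}U_j$ of $\fg$ is graded, and $U_j$ is spanned by the words of length $j$ in $\xi,\eta$. By the Poincar\'e--Birkhoff--Witt theorem,
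$$
\sum_{j\ge0}(\dim U_j)\,t^j=\prod_{j\ge1}(1-t^j)^{-\dim\fg_j}<\infty\qquad(0<t<1).
$$
Put $\sigma=\rho/4$ and $U_{\le\ell}=U_0\oplus\cdots\oplus U_\ell$. There is an $\ell\ge1$ with
\begin{equation}\label{efol}
\dim U_\ell\le\sigma\dim U_{\le\ell}.
\end{equation}
Otherwise $\dim U_{\le\ell}\ge(1-\sigma)^{-\ell}$ and $\dim U_\ell\ge\sigma(1-\sigma)^{-\ell}$ for all $\ell$, and the series would diverge at $t=1-\sigma$. Fix such an $\ell$. Let $a_0,b_0$ be the operators on $U_{\le\ell}$ that act as left multiplication by $\xi,\eta$ on $U_{\le\ell-1}$ and vanish on $U_\ell$. Note that $a_0^{\ell+1}=0$.

Given $X,Y\in\MM_N$, specializing the indeterminates gives a representation $\pi$ of $\fg$ on $\CC^N$ with $\pi(\xi)=X$ and $\pi(\eta)=Y$. Then $\CC^N\ot U$ is a $U$-module, where $g\in\fg$ acts by
$$
g\cdot(v\ot u)=\pi(g)v\ot u+v\ot gu.
$$
Define a linear map $\Theta$ on this space by $\Theta(v\ot u)=u\cdot(v\ot1)$. It satisfies
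\begin{equation}\label{etensor}
\Theta(v\ot gu)=g\cdot\Theta(v\ot u)\qquad(g\in\fg).
\end{equation}
If $u$ is a word of length $j$, then $\Theta(v\ot u)$ is $v\ot u$ plus terms whose second factor has degree less than $j$, with coefficients polynomial in the entries of $X,Y$. So $\Theta$ restricts to an invertible operator $\Theta(X,Y)$ on $\CC^N\ot U_{\le\ell}$ which depends continuously on $X,Y$. By (\ref{etensor}), the two sides of each relation (\ref{eabs}) for $(a_0,b_0)$ agree on $\CC^N\ot U_{\le\ell-1}$. By (\ref{efol}), the pair $(a_0,b_0)$ is $(N,\sigma)$-absorbing. The same holds for $(ta_0,tb_0)$ with any $t>0$, since this pair is conjugate to $(a_0,b_0)$ by the operator that acts on $U_j$ as $t^j$. We fix an inner product on $U_{\le\ell}$.

Next we make the first matrix self-adjoint. Choose $m$ with $2\ell/m\le\sigma$, take $P,Q,W\in\MM_m$ from (\ref{ecm}), and set $Q_0=(\rho/m)Q$ and $P_0=(m/\rho)P$. Then
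$$
[P_0^j,Q_0]=jP_0^{j-1}-\sum_{i=0}^{j-1}P_0^iWP_0^{j-1-i}.
$$
Consider the invertible matrix
$$
G_t=\exp(ta_0\ot P_0)=\sum_{j=0}^{\ell}\frac{(ta_0)^j\ot P_0^j}{j!}.
$$
The range of $[G_t,1\ot Q_0]-(ta_0\ot1)G_t$ lies in $U_{\le\ell}\ot V$, where $V$ is the sum of the ranges of $P_0^iW$ for $0\le i<\ell$. As $\dim V\le\ell$, we obtain
$$
G_t^{-1}(ta_0\ot1+1\ot Q_0)\,G_t\approx_{\ell/m}1\ot Q_0.
$$
By (ii), (i) and (iii), the pair
$$
a_1=1\ot Q_0,\qquad b_1=G_t^{-1}(tb_0\ot1)\,G_t
$$
is $(N,\rho/2)$-absorbing. Here $a_1=a_1^*$ and $\|a_1\|=\rho$. Since $G_t\to1$ as $t\to0$, we can fix $t>0$ with $\|b_1\|\le\rho$.

Finally, let $K_1$ be the order of $a_1$. Take a power $K$ of $2$ with $K_1/K\le\rho/2$. Let $(a,b)$ be the direct sum of $\lfloor K/K_1\rfloor$ copies of $(a_1,b_1)$ and a zero pair on the remaining fewer than $K_1$ coordinates. Taking $\Theta=1$ on this last summand adds at most $\rho/2$ to the ranks of the errors. \qed

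An absorbing pair lets a common invariant subspace of two matrices survive any sufficiently small perturbation of one of them, at the price of corrections of small rank.

\begin{lemma}\label{lstep}
For every $N\in\NN$ and $0<\ve<1$ there exist $\kappa=\kappa(N,\ve)\in\NN$, a number $\gamma=\gamma(N,\ve)\in(0,\ve]$, and matrices $a=a^*$ and $b$ in $\MM_{2^\kappa}$, of norm at most $\ve$, with the following property.

Suppose that $H=H^*$, $T$, $y$ and a projection $e$ in $\MM_N$ satisfy
$$
\|H\|,\|T\|\le2,\qquad\|y\|\le\gamma,\qquad[H,e]=0,\qquad(1-e)Te=0.
$$
Then there exist $c=c^*$, $d$ and a projection $e'$ in $\MM_N\ot\MM_{2^\kappa}$ such that
$$
\|e'-e\ot1\|\le\ve,\qquad\|c\|,\|d\|\le\ve,\qquad\rk c,\ \rk d\le\ve,
$$
and the matrices
$$
H'=H\ot1+1\ot a+c,\qquad T'=(T+y)\ot1+1\ot b+d
$$
satisfy $[H',e']=0$ and $(1-e')T'e'=0$.
\end{lemma}

\pp Take $a$, $b$ and $\Theta$ from Theorem \ref{tabs} with $\rho=\ve/4$. Put
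$$
\widehat H=H\ot1+1\ot a,\qquad\widehat T_y=(T+y)\ot1+1\ot b,
$$
$$
S=\Theta(H,T+y)\,\Theta(H,T)^{-1}.
$$
Applying (\ref{eabs}) to both factors of $S$, we get
\begin{equation}\label{esim}
\widehat H\approx_{2\rho}S\widehat HS^{-1},\qquad\widehat T_y\approx_{2\rho}S\widehat T_0S^{-1}.
\end{equation}
Let $e'$ be the orthogonal projection onto the range of $S(e\ot1)$. The range of $e\ot1$ is invariant under $\widehat H$ and $\widehat T_0$, so the range of $e'$ is invariant under the right-hand sides in (\ref{esim}). Therefore
$$
c_0=-(1-e')\widehat He'\qquad\mbox{and}\qquad d=-(1-e')\widehat T_ye'
$$
have rank at most $2\rho$. With $c=c_0+c_0^*$ we obtain the two required identities and the bounds on the ranks.

It remains to choose $\gamma$. Both $\Theta$ and its pointwise inverse are uniformly continuous on bounded sets. Hence, as $\|y\|\to0$, we have $S\to1$ and $e'\to e\ot1$, uniformly in $H$, $T$ and $e$. Since $(1-e\ot1)\widehat H(e\ot1)$ and $(1-e\ot1)\widehat T_0(e\ot1)$ are zero, $c$ and $d$ also tend to $0$ uniformly. So all the norm bounds hold for a sufficiently small $\gamma$. \qed

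\section{Matrix subalgebras of locally closed algebras}\label{s5}

In this section and the next, $M$ is injective of type $\mathrm{II}_1$, and $B\subset M$ is dense and locally closed. The perturbation of matrix units in the following proof is the usual one, going back to Glimm \cite{Gl}.

\begin{theorem}\label{tchain}
The algebra $B$ contains pairwise commuting matrix subalgebras $F_0,F_1,F_2,\ldots$ of order $2$ which, together with $Z$, generate $M$ as a von Neumann algebra.
\end{theorem}

\pp Let $x_1,x_2,\ldots$ be $\|\cdot\|_2$-dense in $M$. It suffices to construct matrix subalgebras $\CC1=G_0\subset G_1\subset\cdots$ in $B$, whose orders are strictly increasing powers of $2$, such that $x_1,\ldots,x_n$ lie within $1/n$ of $G_nZ$ in $\|\cdot\|_2$. Indeed, each $G_{n-1}'\cap G_n$ is then a tensor product of copies of $\MM_2$.

Suppose that $G_{n-1}$ has been found. Write $M=G_{n-1}\ot M_1$ and $B_1=B\cap M_1$. The algebra $M_1$ has center $Z$ and is isomorphic to a corner of $M$, so Theorem \ref{tconnes} applies to it. Hence $M_1$ has a matrix subalgebra $G$ of order $2^l$, $l\ge1$, such that $x_1,\ldots,x_n$ are at distance less than $1/n$ from $G_{n-1}GZ$. It is now enough to approximate the matrix units $e_{ij}$ of $G$ in norm, as closely as we wish, by the matrix units of a matrix subalgebra of $B_1$.

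By Lemmas \ref{lbasic}(e) and \ref{lsplit}, $B_1$ is norm dense in $M_1$. Choose $h=h^*\in B_1$ close to $\sum_jje_{jj}$. Its spectral projections $f_j=1_{(j-1/2,\,j+1/2)}(h)\in B_1$ have sum $1$ and are close to $e_{jj}$. Choose $w_j\in f_jB_1f_1$ close to $e_{j1}$, and put
$$
v_j=w_j(w_j^*w_j+1-f_1)^{-1/2}\in B_1.
$$
Then $v_j$ is close to $e_{j1}$, and $v_j^*v_j=f_1$. The projection $v_jv_j^*$ lies under $f_j$ and is close to it, so it equals $f_j$. The elements $v_iv_j^*$ are the required matrix units. \qed

Fix such subalgebras $F_i$, and let $Z_0\subset B$ be the linear span of the central projections of $M$. For a finite set $I\subset\{0\}\cup\NN$, let $F_I\cong\MM_{2^{|I|}}$ be the matrix subalgebra generated by the $F_i$ with $i\in I$, and put
$$
\cA_I=F_IZ_0\subset B.
$$
If $I\cap J=\emptyset$, then $\cA_I$ and $\cA_J$ commute. Any finitely many elements of $\cA_I$ can be written as $y=\sum_\alpha y^{(\alpha)}z_\alpha$, with \emph{components} $y^{(\alpha)}\in F_I$ and one common finite partition $1=\sum z_\alpha$ into nonzero central projections. We then have
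$$
\|y\|=\max_\alpha\|y^{(\alpha)}\|,\qquad\rk y=\sum_\alpha\tau(z_\alpha)\,\rk y^{(\alpha)}.
$$
So Lemma \ref{lstep} can be applied in $\cA_I$ componentwise, with the same bounds. If $M=R$, then simply $\cA_I=F_I$.

A series $\sum y_n$ with $y_n\in B$ and $\sum\|y_n\|<\infty$ has its sum in $B$ in each of the following cases.
\begin{enumerate}
\item[(S1)] $y_n\in\cA_{I_n}$ for pairwise disjoint sets $I_n$. Here the real parts of the terms commute, and so do the imaginary parts.
\item[(S2)] $\sum\rk y_n<\infty$. This follows from (\ref{erank}) and Lemma \ref{lrank}.
\end{enumerate}

\section{Series in locally closed algebras}\label{s6}

We now turn to series whose terms need not commute or have small rank. In the first result, each term is small compared with the order of the matrix algebra in which it lies.

\begin{lemma}\label{lfast}
There are numbers $\delta(n,\mu)\in(0,2^{-n}]$, for integers $n\ge1$ and $\mu\ge0$, with the following property. If $J_1\subset J_2\subset\cdots$ are finite subsets of $\NN$, and $y_n\in\cA_{J_n}$ satisfy $\|y_n\|\le\delta(n,|J_n|)$, then $y=\sum_{n\ge1}y_n$ lies in $B$.
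\end{lemma}

\pp Put $\ve_n=2^{-n}/10$. With $\kappa$ and $\gamma$ as in Lemma \ref{lstep}, define
$$
s(1,\mu)=\mu+1,\qquad s(n+1,\mu)=s(n,\mu)+\max_{1\le j\le s(n,\mu)}\kappa(2^j,\ve_n),
$$
$$
\delta(n,\mu)=\min_{1\le j\le s(n,\mu)}\gamma(2^j,\ve_n).
$$
Given the sets $J_n$, define finite sets $I_n$ and $L_n$ recursively. Put
$$
I_n=\{0\}\cup J_n\cup L_1\cup\cdots\cup L_{n-1},
$$
and let $L_n$ be any subset of $\NN\setminus I_n$ with $\kappa(2^{|I_n|},\ve_n)$ elements. The sets $L_n$ are pairwise disjoint. For fixed $n$ and $\mu=|J_n|$, induction on $i\le n$ gives
$$
|I_i|\le1+\mu+|L_1|+\cdots+|L_{i-1}|\le s(i,\mu).
$$
In particular,
\begin{equation}\label{esmall}
\|y_n\|\le\gamma(2^{|I_n|},\ve_n)\le\ve_n.
\end{equation}

Let $E_{ij}$ be the matrix units of $F_0$. They commute with every $y_n$. Starting from $H_0=e_0=E_{11}$ and $T_0=0$, we construct $H_n=H_n^*$, $T_n$ and projections $e_n$ in $\cA_{I_n\cup L_n}$ such that
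\begin{equation}\label{einv}
[H_n,e_n]=0,\qquad(1-e_n)T_ne_n=0,\qquad\|e_n-e_{n-1}\|\le\ve_n,
\end{equation}
$$
H_n=H_{n-1}+a_n+c_n,\qquad T_n=T_{n-1}+E_{21}y_n+b_n+d_n.
$$
Here $a_n,b_n\in F_{L_n}$, the elements $a_n,b_n,c_n,d_n$ have norm at most $\ve_n$, and $c_n,d_n$ have rank at most $\ve_n$. Indeed, at step $n$ the elements $H_{n-1}$, $T_{n-1}$, $e_{n-1}$ and $E_{21}y_n$ all lie in $\cA_{I_n}$, and the earlier steps give $\|H_{n-1}\|\le 6/5$ and $\|T_{n-1}\|\le3/10$. By (\ref{esmall}) we can apply Lemma \ref{lstep}, identifying $\MM_N$ with $F_{I_n}$ and $\MM_{2^\kappa}$ with $F_{L_n}$.

The sequences $H_n$, $e_n$ and $T_n$ converge in norm to $H$, $e$ and $D+E_{21}y$, where
$$
H=E_{11}+\sum_na_n+\sum_nc_n,\qquad D=\sum_nb_n+\sum_nd_n.
$$
By (S1) and (S2), both $H$ and $D$ lie in $B$. The projection $e$ commutes with $H$, and
$$
\|e-E_{11}\|\le1/10,\qquad\|H-e\|\le3/10.
$$
Thus $H\ge7/10$ on the range of $e$ and $H\le3/10$ on its complement. This shows that
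$$
e=1_{(1/2,\infty)}(H)\in B.
$$
Put $w=E_{21}y$. Passing to the limit in (\ref{einv}) gives $(1-e)we=-(1-e)De\in B$. The elements
$$
g_1=E_{11}eE_{11}+E_{22},\qquad g_2=E_{22}(1-e)E_{22}+E_{11}
$$
of $B$ are within $1/10$ of $1$, so they are invertible in $B$. Since $w=E_{22}wE_{11}$, we have $g_2wg_1=E_{22}(1-e)weE_{11}\in B$. Hence $w\in B$, and $y=E_{12}w+wE_{12}\in B$. \qed

Lemma \ref{lfast} does not reach arbitrary elements, because a good approximation may require a very large matrix algebra. In the next statement the bound on a term depends only on the algebra that contains the \emph{preceding} terms.

\begin{theorem}\label{tseries}
There are numbers $\theta(n,\mu)\in(0,2^{-n}]$, for integers $n\ge1$ and $\mu\ge0$, with the following property. If $I_0\subset I_1\subset\cdots$ are finite subsets of $\NN$, and $x_n\in\cA_{I_n}$ satisfy $\|x_n\|\le\theta(n,|I_{n-1}|)$ for $n\ge1$, then $\sum_{n\ge1}x_n$ lies in $B$.
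\end{theorem}

\pp For $n\ge1$ and $j\ge0$ put
$$
r(j)=4^j,\qquad m(n,j)=2^{n+2j},\qquad\lambda(n,j)=4^j(n+2j).
$$
Thus $\MM_{2^{\lambda(n,j)}}$ is the tensor product of $r(j)$ copies of $\MM_{m(n,j)}$. Define
$$
s'(1,\mu)=\mu,\qquad s'(n+1,\mu)=s'(n,\mu)+\lambda(n,s'(n,\mu)),
$$
$$
\theta(n,\mu)=\min_{0\le j\le s'(n,\mu)}\frac{\delta(n,\,j+\lambda(n,j))}{2^{n+1}\,r(j)^2\,m(n,j)^2}.
$$
Given the sets $I_n$, put $J_0=I_0$. Recursively, choose $L_n\subset\NN\setminus(J_{n-1}\cup I_n)$ with $\lambda(n,|J_{n-1}|)$ elements, and put $J_n=J_{n-1}\cup I_n\cup L_n$. For fixed $n$ and $\mu=|I_{n-1}|$, induction on $i\le n$ gives
$$
|J_{i-1}|\le\mu+|L_1|+\cdots+|L_{i-1}|\le s'(i,\mu).
$$

Fix $n$, and write $r=r(|J_{n-1}|)$, $m=m(n,|J_{n-1}|)$ and $\delta_n=\delta(n,|J_{n-1}\cup L_n|)$. The last estimate and the definition of $\theta$ show that
\begin{equation}\label{exn}
\|x_n\|\le2^{-n-1}\delta_n/(rm)^2.
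\end{equation}
Let $u_1,\ldots,u_r$ be the matrix units of $F_{J_{n-1}}$, listed in any order. We can write
$$
x_n=\sum_{i=1}^ru_ih_i,\qquad h_i\in\cA_{I_n\setminus J_{n-1}},\qquad\|h_i\|\le\|x_n\|.
$$
Identify $F_{L_n}$ with $\MM_m^{\ot r}$, and let $P_i,Q_i,W_i$ be the matrices (\ref{ecm}) placed in the $i$th factor. Put
$$
k_n=\frac{2rm}{\delta_n}\sum_{i=1}^rh_iP_i\in\cA_{J_n\setminus J_{n-1}},\qquad
t_n=\frac{\delta_n}{2rm}\sum_{i=1}^ru_iQ_i\in\cA_{J_{n-1}\cup L_n}.
$$
By (\ref{ecm}) and (\ref{exn}), $\|k_n\|\le2^{-n}$ and $\|t_n\|\le\delta_n/2$. The elements $u_i$, the elements $h_i$ and the algebra $F_{L_n}$ belong to three disjoint sets of indices, and $[P_i,Q_j]=0$ for $i\ne j$. Therefore
\begin{equation}\label{ecomm}
[k_n,t_n]=x_n-c_n,\qquad c_n=\sum_{i=1}^ru_ih_iW_i.
\end{equation}
Here $\rk c_n\le r/m=2^{-n}$ and $\|c_n\|\le rm\|x_n\|\le2^{-n}$.

Now let $n$ vary. We have $k=\sum k_n\in B$ by (S1), and $\sum c_n\in B$ by (S2). The elements
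$$
y_n=[k_1+\cdots+k_{n-1},\,t_n]
$$
lie in $\cA_{J_{n-1}\cup L_n}$ and have norm at most $\delta_n$. The sets $J_{n-1}\cup L_n$ increase with $n$, so Lemma \ref{lfast} shows that both $t=\sum t_n$ and $\sum y_n$ lie in $B$. If $p>n$, then $[k_p,t_n]=0$, since $t_n\in\cA_{J_{p-1}}$. All these series converge absolutely, so $[k,t]=\sum_n[k_n,t_n]+\sum_ny_n$. Together with (\ref{ecomm}) this gives
$$
\sum_nx_n=[k,t]-\sum_ny_n+\sum_nc_n\in B,
$$
as claimed. \qed

\section{Locally closed subalgebras of injective algebras}\label{s7}

We can now answer the question stated in the Introduction. The splitting of a series into two lacunary parts, used below, is the device by which Erd\H{o}s \cite{Er} wrote every real number as a sum of two Liouville numbers.

\begin{theorem}\label{tmain}
Let $M$ be the hyperfinite $\mathrm{II}_1$ factor or, more generally, a finite injective von Neumann algebra with separable predual. Let $B$ be an ultraweakly dense $*$-subalgebra of $M$ all of whose maximal abelian $*$-subalgebras are ultraweakly closed. Then $B=M$.
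\end{theorem}

\pp The algebra $M$ is a countable direct sum of algebras of types $\mathrm{II}_1$ and $\mathrm{I}_n$, $n\in\NN$. By Lemma \ref{lbasic}(b) and (c), we may assume that only one type occurs.

Suppose first that $M=\MM_n\ot Z$, where $Z=L^\infty(\Omega)$ and $\Omega$ carries the probability measure given by $\tau$. Let $\ve>0$, and choose $b_{ij}\in B$ close in $\|\cdot\|_2$ to the matrix units $e_{ij}$. The coordinates of the $b_{ij}$ in the basis $e_{ij}$ form an $n^2\times n^2$ matrix over $Z$. If the approximation is good enough, this matrix is within $1/2$ of the identity on a set of measure at least $1-\ve$. On that set it has a bounded inverse. For the corresponding central projection $z$ we get $Mz=\sum_{i,j}Zz\,b_{ij}\subset B$. Countably many such sets cover almost all of $\Omega$. After making them disjoint, we obtain $B=M$ from Lemma \ref{lbasic}(c).

Now let $M$ be of type $\mathrm{II}_1$, and use the notation of Sections \ref{s5} and \ref{s6}. Write $[\mu]=\{1,\ldots,\mu\}$ and $\cA=\bigcup_\mu\cA_{[\mu]}$. We claim that every $x$ in the norm closure $\overline{\cA}$ lies in $B$.

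Put $\mu_0=0$. Recursively, for $j\ge1$, let
$$
\beta_j=\min\{\theta(n,\mu)\;:\;1\le n\le j+1,\ 0\le\mu\le\mu_{j-1}\},
$$
and choose $\mu_j>\mu_{j-1}$ and $w_j\in\cA_{[\mu_j]}$ with $\|x-w_j\|\le\beta_j/2$. The sequence $\beta_j$ is nonincreasing and tends to $0$. For $j\ge2$ the difference $v_j=w_j-w_{j-1}$ lies in $\cA_{[\mu_j]}$, and
$$
\|v_j\|\le\beta_{j-1}\le\theta(n,\mu_{j-2})\qquad\mbox{for }1\le n\le j.
$$
Thus Theorem \ref{tseries} applies to $x_n=v_{2n}$ with $I_n=[\mu_{2n}]$, and also to $x_n=v_{2n+1}$ with $I_n=[\mu_{2n+1}]$. It follows that
$$
x=w_1+\sum_{n\ge1}v_{2n}+\sum_{n\ge1}v_{2n+1}\in B,
$$
which proves the claim.

By Theorem \ref{tchain}, the $*$-algebra $C=F_0\cA\subset B$ is dense in $M$. It is a union of finite-dimensional unital $*$-subalgebras, so it contains the spectral projections of its self-adjoint elements. Its norm closure is $F_0\overline{\cA}$, which lies in $B$ by the claim. Lemma \ref{lsplit} now gives $M=B+\overline C=B$. \qed

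Without any density assumption, the theorem takes the following form.

\begin{theorem}\label{tinter}
Let $M$ be any finite von Neumann algebra with separable predual. For a $*$-subalgebra $B\subset M$ the following conditions are equivalent.
\begin{enumerate}
\item[(a)] Every maximal abelian $*$-subalgebra of $B$ is ultraweakly closed.
\item[(b)] $B\cap N$ is ultraweakly closed for every injective von Neumann subalgebra $N\subset M$.
\end{enumerate}
\end{theorem}

\pp Abelian von Neumann algebras are injective, so (b) implies that $B$ is locally closed, which is (a). Conversely, assume (a), and let $N_0$ be the ultraweak closure of $B\cap N$. With its own identity element, $N_0$ is a von Neumann subalgebra of a corner of $N$, so it is finite and injective. The subalgebra $B\cap N$ is dense and locally closed in $N_0$. By Theorem \ref{tmain}, $B\cap N=N_0$. \qed

\begin{remark}
Injectivity is used only in Theorem \ref{tchain}, but the finite-dimensional algebras obtained there are essential to the argument: the Lie algebra in Theorem \ref{tabs} has polynomial growth because the order $N$ is finite. We make no claim that $B=M$ when $M$ is not injective.
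\end{remark}

\begin{remark}
We do not settle the norm version of the problem from \cite{BC} for the $C^*$-algebra $\bigotimes_{i\in\NN}\MM_2$. Property (S1) and the spectral projection in Lemma \ref{lfast} need only norm closures of commutative $*$-subalgebras. Property (S2), however, rests on the infinite joins of projections in Lemma \ref{lrank}.
\end{remark}

\end{document}
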